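\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{ques}[thmx]{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sD}{\sigma_{\mathrm{Dol}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Absolute lifting on open and singular families]{Isomonodromic Higgs bundles on open and singular families:\\ absolute lifting and maximal holomorphic loci}
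\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Shi and Zuo proved that a holomorphic isomonodromic family of Higgs bundles comes from a harmonic bundle on the total space, for a smooth projective family over a simply connected manifold. We prove such a lifting theorem for quasi-projective fibers with arbitrary local monodromy, assuming only that $\tr\theta^2$ is holomorphic over some open subset of the base. The suitably normalized harmonic metric extends across singular fibers. For projective fibers we also construct the absolute Higgs field locally over any complex space, reduced or not. Holomorphicity turns out to be equivalent to Gauss--Manin flatness of the class $[\theta-\theta^\dagger]\in H^1(X_s,\End V)$. This class is only real analytic in $s$, but its level sets are complex analytic, and their connected components are the maximal holomorphic loci. Spectral flatness and nilpotent rigidity follow for quasi-projective fibers.
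\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a flat bundle is deformed isomonodromically, the Higgs bundles attached to it by non-abelian Hodge theory usually do not vary holomorphically. Hu, Shi and Zuo \cite[Theorem~A]{HShZ} showed that, when they do, they are the restrictions of one harmonic bundle on the total space. Their theorem requires the fibers to be smooth and projective and the base to be a simply connected manifold. This paper removes these restrictions in turn. We begin with open fibers.

\begin{setup}\label{setup}
Let $\bar f:\bar X\to S$ be a smooth projective morphism, with connected fibers of positive dimension, onto a connected complex manifold. Let $Z\subset\bar X$ be a relative simple normal crossing divisor, possibly empty, and let $f:X=\bar X\setminus Z\to S$. Let $(V,\nabla)$ be a flat bundle on $X$ which is semisimple on the fibers. On each $X_s$ it has a tame purely imaginary pluriharmonic metric (Theorem~\ref{thm:known}), which we call \textbf{canonical}. We write $\sD(s)=(E_s,\theta_s)$ for the associated Higgs bundle.
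\end{setup}

Over a ball in $S$, every flat bundle on a fiber extends uniquely. Thus the setup covers the isomonodromic deformation of any semisimple local system. Nothing is assumed about the monodromy around $Z$, so the metrics may have infinite energy.

\subsection{Absolute lifting for open fibers}

We call $\sD$ \textbf{holomorphic} if, locally on $S$, the $(E_s,\theta_s)$ are the fibers of a holomorphic relative Higgs bundle. A \textbf{total harmonic metric} is a pluriharmonic metric on $V$ which is canonical on every fiber. It defines an absolute Higgs bundle on $X$ lifting $\sD$, and solves the Hitchin--Simpson equation there.

Let $\theta_s^\dagger$ be the adjoint of $\theta_s$. The form $\theta_s-\theta_s^\dagger$ is $\nabla$-closed. We call
\[
\pp(s):=[\theta_s-\theta_s^\dagger]\in H^1(X_s,\End V)
\]
the \textbf{period class}. These cohomology groups form a local system on $S$.

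\begin{thmx}[=Theorem~\ref{thm:lifting}]\label{A}
In Setup~\ref{setup}, the following are equivalent:
\begin{enumerate}
\item $\sD$ is holomorphic;
\item the section $\tr\theta_s^2$ of $\operatorname{Sym}^2\Omega^1_{X/S}$ is holomorphic over some nonempty open subset of $S$;
\item $\pp$ is Gauss--Manin flat;
\item locally on $S$, there is a total harmonic metric.
\end{enumerate}
If they hold, a total harmonic metric exists on all of $X$ in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ has a holomorphic section along which the local system $V$ is trivial;
\item[(b)] $V$ is irreducible on the fibers and $\det V$ is unitary;
\item[(c)] $S$ is simply connected, and on each irreducible summand of $V$ the local monodromies around $Z$ have determinant of modulus one.
\end{enumerate}
\end{thmx}

When $Z=\emptyset$, condition (1) makes $\sD$ a holomorphic map to Simpson's relative moduli space \cite{S2}, and the latter property gives (2) through the Hitchin map. So our notion of holomorphicity agrees with that of \cite{HShZ}, whose Theorem~A is case (c) with $Z=\emptyset$. The condition on determinants in (c) cannot be dropped (Remark~\ref{rmk:sharp}).

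For families of closed curves, To\v{s}i\'c \cite[Proposition~3.1]{T2} had shown that constant energy forces the fiberwise harmonic maps to be pluriharmonic. In that case the role of (2) can be read off from the formulas for the Levi form of the energy in \cite{Tol,T1,CTW,Hit}. Our first variation argument adapts these works and \cite{HShZ}. For open fibers, absolute lifts are available when the total space is quasi-projective, by Mochizuki's theorem; see \cite{LL,EK} for the related fixed part results. The main difficulty over an analytic base is to differentiate the canonical metric in $s$. Mochizuki proved continuity in families of punctured curves \cite[\S4.1.2]{Mo2}, Kim--Wilkin proved analytic dependence on parabolic data on a fixed curve \cite{KW}, and real analyticity for projective fibers is in \cite{CTW,HSYZ}. We prove real analyticity in Setup~\ref{setup}, using function spaces that need no description of the singularities of the metric.

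\subsection{Maximal holomorphic loci}

The period class determines all subvarieties to which Theorem~\ref{A} applies.

\begin{thmx}[=Theorem~\ref{thm:loci}]\label{Bx}
Suppose that $S$ is simply connected, and regard $\pp$ as a real analytic map $S\to H^1(X_0,\End V)$. Its fibers are closed complex analytic subsets. A connected analytic subvariety $U$ lies in a fiber if and only if $\sD$ is holomorphic over $U_{\mathrm{reg}}$.
\end{thmx}

Hence every point lies on a unique maximal connected holomorphic locus, and this locus is closed. For projective fibers, and at a point where $V$ underlies a variation of Hodge structure, this follows from Simpson \cite[Theorem~12.1]{S3} and Hu--Sun--Yang--Zuo \cite{HSYZ}. That case is the single fiber $\pp^{-1}(0)$ (Remark~\ref{rmk:NL}). The class $\pp$ is, up to a constant, the derivative of the circle action, so (3) is an infinitesimal counterpart of the criterion by the circle action in \cite{HSYZ}.

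\subsection{Singular fibers and singular bases}

\begin{thmx}[=Theorem~\ref{thm:fibers}]\label{Cx}
Let $\bar f:\bar X\to S$ be a surjective projective morphism of connected complex manifolds, let $X\subset\bar X$ be a dense analytic Zariski open subset, and let $V$ be a flat bundle on $X$. Suppose that Setup~\ref{setup} and condition \textup{(2)} hold over a dense analytic Zariski open subset $S^\circ\subset S$. Assume \textup{(a)} over $S$, or \textup{(b)} over $S^\circ$. Then $V$ has a pluriharmonic metric on all of $X$ which is canonical on the fibers over $S^\circ$.
\end{thmx}

No restriction is placed on the remaining fibers. Some hypothesis such as (a) or (b) is needed, as one sees by pulling back a non-semisimple local system from a projective base.

The lifting problem is posed in \cite{HShZ} for analytic subvarieties $U\subset S$, and is solved there for simply connected manifolds and for $\operatorname{Spec}\C[t]/(t^{n+1})$. We solve it locally for every complex space.

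\begin{thmx}[=Theorem~\ref{thm:bases}]\label{Dx}
In Setup~\ref{setup}, let $Z=\emptyset$. Let $U\subset S$ be a complex subspace, possibly singular, reducible or non-reduced, on which $\sD$ is holomorphic. If $U$ is reduced, holomorphicity over $U_{\mathrm{reg}}$ suffices. Then, locally on $U$, the relative Higgs field lifts to
\[
\widetilde\theta\in H^0(X_U,\End E\otimes\Omega^1_{X_U}),\qquad\widetilde\theta\wedge\widetilde\theta=0.
\]
Here $\Omega^\bullet_{X_U}$ denotes K\"ahler differentials, torsion included.
\end{thmx}

\subsection{Spectral flatness and nilpotent rigidity}

Theorems~B and~C of \cite{HShZ} also extend to open fibers, and the second has a converse.

\begin{thmx}[=Theorem~\ref{thm:spectral}]\label{Ex}
In Setup~\ref{setup}, if $\sD$ is holomorphic, then the periods of the spectral one-form are locally constant. If $\theta_0$ is nilpotent and $U$ is a connected analytic subvariety through $0$, then $\sD$ is holomorphic over $U_{\mathrm{reg}}$ if and only if $\theta_s$ is nilpotent for all $s\in U$.
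\end{thmx}

We treat only canonical metrics, and we leave the following open.

\begin{ques}
Does Theorem~\ref{Dx} hold when $Z\ne\emptyset$? Is there a version of Theorem~\ref{A} for irregular connections with moving irregular types?
\end{ques}

\section{Isomonodromic deformation theory and absolute lifting}

We first study families of punctured curves. Higher dimensional fibers are then swept out by curves.

\subsection{Canonical metrics}

Let $h$ be a Hermitian metric on a flat bundle $(V,\nabla)$ over a complex manifold. Write $\nabla=D+\Psi$, with $D=\partial+\bar\partial$ unitary, $\Psi=\theta+\theta^\dagger$ self-adjoint and $\theta$ of type $(1,0)$. If $H$ is the matrix of $h$ in a flat frame, then $\Psi=-\frac12H^{-1}dH$. The connection $\nabla^-=D-\Psi$ is also flat, so $D\Psi=0$ and $F_D=-\Psi\wedge\Psi$. Put
\[
\kappa=\theta-\theta^\dagger,\qquad D'=\partial+\theta^\dagger,\qquad D''=\bar\partial+\theta .
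\]
These identities give
\begin{equation}\label{eq:Omega}
\Omega:=\nabla\kappa=2(\theta\wedge\theta+\bar\partial\theta-\theta^\dagger\wedge\theta^\dagger)=2(D'')^2=-2(D')^2 .
\end{equation}
The metric is \textbf{pluriharmonic} if $\Omega=0$. Then $(V,\bar\partial,\theta)$ is a Higgs bundle, $D\theta=0$, and $F_D+[\theta,\theta^\dagger]=0$. It is \textbf{tame} if the characteristic polynomial of $\theta$ is logarithmic along the boundary. It is \textbf{purely imaginary} if moreover the residues have purely imaginary eigenvalues. We use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \textup{(\cite{Cor,S1,JZ}, \cite[Part~5]{Mo1})} A semisimple flat bundle on a smooth quasi-projective variety has a tame purely imaginary pluriharmonic metric, unique up to flat automorphisms. These properties of a metric are preserved by algebraic pullback.
\item \textup{(\cite[\S2]{S1})} For a tame harmonic bundle on a punctured disc, with $\theta=A\,dz/z$, one has $|A|\le C$ and $|[A,A^\dagger]|\le C/\log^2|z|$ near $0$.
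\end{enumerate}
\end{thm}

Near a puncture write $z=e^{-y+ix}$ with $y\ge0$, and use the metric $dx^2+dy^2$. We call this half-cylinder an \textbf{end}. On each end a canonical metric satisfies
\begin{equation}\label{eq:ends}
|\Psi|\le C,\qquad|\Psi(\partial_y)|\le C/(1+y).
\end{equation}
Indeed, $\Psi(\partial_y)=-(A+A^\dagger)$. Triangularize $A$ in an orthonormal basis. The real parts of the eigenvalues decay exponentially in $y$. The square of the norm of the strictly triangular part is at most $C|[A,A^\dagger]|$, by Henrici's inequality \cite{Hen}.

On a Riemann surface $\kappa=i{*}\Psi$, so $h$ is harmonic when $\nabla{*}\Psi=0$. For harmonic $h$ and a section $u$ of $\End V$, put
\[
Lu:=\nabla{*}\nabla^-u=\nabla^-{*}\nabla u=\Bigl(\Delta_Du-\sum_a[\Psi(e_a),[\Psi(e_a),u]]\Bigr)\mathrm{vol},
\]
where $e_1,e_2$ is an orthonormal frame and $\Delta_D=-D^*D$. Then
\begin{equation}\label{eq:bochner}
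\tfrac12\Delta|u|^2=\re\langle{*}Lu,u\rangle+|Du|^2+|[\Psi,u]|^2 .
\end{equation}
A second metric $hk$ has $\Psi_{hk}=\Psi-\frac12k^{-1}\nabla^-k$. If it is harmonic too, then $Lk=\nabla k\,k^{-1}\wedge{*}\nabla^-k$. Since $\nabla^-k=(\nabla k)^\dagger$, taking traces and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:two}
\Delta\tr k=|(\nabla k)k^{-1/2}|^2,\qquad\Delta\log\tr k\ge0 .
\end{equation}

\begin{defi}
Suppose that $V=\bigoplus V_i$ with each $V_i$ irreducible on the fibers, and that $f$ has a holomorphic section $x_0$. Both hold locally on $S$. A metric $h=\bigoplus h_i$ is \textbf{normalized} if it is canonical on each fiber and each $\det h_i$ is flat along $x_0$.
\end{defi}

A normalized metric exists, is unique up to a positive constant on each $V_i$, and is compatible with base change. No regularity in $s$ is assumed.

\subsection{Deformation theory on punctured curves}

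In this subsection the fibers are curves and $S$ is a small ball centered at $0$. Choose a diffeomorphism $\bar X_0\times S\to\bar X$ over $S$ which is holomorphic on each $\{x\}\times S$, is biholomorphic near the punctures, and carries the punctures to $Z$. One obtains it by patching product charts with cut-off functions of $x$, and it can be made biholomorphic near any finite subset of $\bar X_0$. We use it, and flat transport, to put all objects on $X_0$.

Let $h_0$ be canonical on $X_0$. Give $X_0$ a conformal metric which is cylindrical on the ends, and extend $y$ by zero. Put $K_n=\{n\le y\le n+1\}$ for $n\ge0$. By \eqref{eq:ends} and interior estimates, $h_0^{\pm1}$ have uniformly bounded derivatives in suitable flat frames on discs of a fixed radius. We measure H\"older norms, with a fixed $0<\alpha<1$, in these frames. Define spaces $\B^p$ of $\End V$-valued $p$-forms by the norms
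\begin{gather*}
\|a\|_{\B^1}^2=\sum_n(n+1)\|a\|_{C^\alpha(K_n)}^2,\qquad
\|b\|_{\B^2}=\sum_n(n+1)\|b\|_{C^\alpha(K_n)},\\
\|u\|_{\B^0}=\sup|u|+\|Lu\|_{\B^2}.
\end{gather*}
Elements of $\B^1$ are square integrable and tend to zero on the ends, and the product $\B^1\times\B^1\to\B^2$ is bounded. By Proposition~\ref{prop:linear}, $\B^0$ is a Banach algebra which $\nabla$ and $\nabla^-$ map boundedly to $\B^1$. The pairing of a sup norm with a weighted quadratic norm is in the spirit of \cite{KT}.

\begin{prop}\label{prop:analytic}
There is a holomorphic map $(s,s')\mapsto u(s,s')\in\B^0$ near $(0,0)$, with $u(0,0)=0$, such that $h_0e^{u(s,\bar s)}$ is canonical on $X_s$. The forms $\kappa_s$ extend to $\nabla$-closed forms $\kappa(s,s')$, with $\kappa(s,s')-\kappa_0$ holomorphic in $\B^1$. Normalized metrics are real analytic on $X$.
\end{prop}

\begin{proof}
We may assume that $V$ is irreducible. The $(1,0)$-forms of $X_s$ are spanned by $dz+\mu_s\,d\bar z$, where $\mu_s$ is holomorphic in $s$ and supported in a fixed compact set. Let $*_{s,s'}$ act by $-i$ on these and by $i$ on the $(0,1)$-forms of $X_{\bar s'}$. It is holomorphic in $(s,s')$ and equals $*$ outside that compact set. Put
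\[
\Psi_u=\Psi-\tfrac12e^{-u}\nabla^-e^u,\qquad
F(s,s',u)=e^{u/2}\,\nabla({*_{s,s'}}\Psi_u)\,e^{-u/2}.
\]
We have $\nabla{*}\Psi_u=-\frac12(e^{-u}Le^u+\nabla e^{-u}\wedge{*}\nabla^-e^u)$. Hence $F$ is holomorphic with values in $\B^2$. The form $\tr F$ is the differential of a form tending to zero on the ends, so $\int\tr F=0$. The derivative of $F$ in $u$ at the origin is $-L/2$.

By Proposition~\ref{prop:linear} and the implicit function theorem, $F=0$ has a unique small solution $u(s,s')$ whose trace vanishes at a chosen point, and it is holomorphic. For $s'=\bar s$, the map $F$ preserves self-adjointness, so $u(s,\bar s)$ is self-adjoint. Thus $h_0e^{u(s,\bar s)}$ is harmonic on $X_s$.

Write a canonical metric on $X_s$ as $h_0e^{u}k$. Integrating \eqref{eq:ends} for this metric and for $h_0$ gives $\log\tr k\le C\log(2+y)$. A subharmonic function with this growth extends over the punctures, so it is constant. By \eqref{eq:two}, $k$ is flat, hence scalar. So $h_0e^{u(s,\bar s)}$ is canonical, and we take $\kappa(s,s')=i{*_{s,s'}}\Psi_u$.

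Where the trivialization is biholomorphic, the matrix $H(z;s,s')$ of $h_0e^u$ satisfies
\[
2H_{z\bar z}=H_zH^{-1}H_{\bar z}+H_{\bar z}H^{-1}H_z .
\]
It is holomorphic in $(s,s')$, so we may add the Laplacian in these variables to the left side. This gives an analytic elliptic system, and $H$ is real analytic in all variables \cite{Mor}. Choosing the trivialization biholomorphic near a given point and near $x_0(0)$ proves the last assertion along $X_0$. The center $0$ was arbitrary.
\end{proof}

In particular $\pp$ is real analytic. Its derivatives lie in the image of
\[
\HH=\{\xi\in\B^1: D'\xi=D''\xi=0\}=\{\xi\in\B^1:\nabla\xi=\nabla^-{*}\xi=0\}.
\]
Elements of $\HH$ are smooth by ellipticity. Taking adjoints in the equations shows that
\[
j\xi=(\xi^{0,1})^\dagger-(\xi^{1,0})^\dagger
\]
defines an antilinear map $\HH\to\HH$ with $j^2=-1$. For $u\in\B^0$ we have
\begin{equation}\label{eq:orth}
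\langle D''u,\xi\rangle_{L^2}=0\qquad(\xi\in\HH).
\end{equation}
This follows from $2D''u=\nabla u-i{*}\nabla^-u$ and Stokes' theorem, since $u$ is bounded and $\xi\to0$.

\begin{lem}\label{lem:inj}
The map $\HH\to H^1(X_0,\End V)$ is injective.
\end{lem}

\begin{proof}
Let $\xi=\nabla u\in\HH$, with no assumption on the growth of $u$. Then $Lu=0$. On an end, let $\phi(y)$ and $\varepsilon(y)$ be the $L^2$ norms of $u$ and $\xi$ on the circle at height $y$. We have $\varepsilon\to0$. Where $\phi>0$, the norms on this circle satisfy $\|D_yu\|\ge|\phi'|$, and hence $\|[\Psi(\partial_y),u]\|\ge|\phi'|-\varepsilon$. Integrating \eqref{eq:bochner} over the circle gives
\[
\phi\phi''\ge\max(|\phi'|-\varepsilon,0)^2 .
\]
So $\phi$ is convex. If it is unbounded, then $\phi'\ge c>0$ for large $y$. For each $0<\delta<1$ we then have $\phi\phi''\ge(1-\delta)\phi'^2$ for large $y$. Thus $\phi^\delta$ is eventually convex and increasing, and $\phi\ge c_\delta y^{1/\delta}$. On the other hand \eqref{eq:ends} gives $\phi'\le\varepsilon+C\phi/(1+y)$, so $\phi$ has polynomial growth. This is a contradiction for small $\delta$.

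Hence $\phi$ is bounded. By Stokes' theorem, $\int_{y\le R}|\xi|^2$ is at most the sum over the ends of $\phi(R)\varepsilon(R)$, which tends to zero.
\end{proof}

Let $h$ be normalized. A tilde marks its tensors on the total space, and $\Omega=\nabla\widetilde\kappa$. We lift $v\in T_0^{1,0}S$ to a $(1,0)$-vector field along $X_0$ by the trivialization.

\begin{prop}\label{prop:first}
Put $g=\widetilde\Psi(v)\in\B^0$. There is $\xi_v\in\HH$ such that, on $X_0$,
\begin{equation}\label{eq:first}
\iota_v\Omega=\partial_v\kappa-\nabla g=-2\xi_v,\qquad
\iota_{\bar v}\Omega=\partial_{\bar v}\kappa+\nabla g^\dagger=2j\xi_v .
\end{equation}
If $\partial_{\bar v}\tr\theta_s^2=0$, then $\xi_v=0$.
\end{prop}

\begin{proof}
Let $\mu=\partial_v\mu_s$, and define $\xi=\xi_v=D''g-\mu\theta\in\B^1$. Thus $\xi^{1,0}=[\theta,g]$. Differentiating $\Psi=-\frac12H^{-1}dH$ gives $\partial_v\Psi=\nabla^-g$. The form $\partial_v\theta^\dagger$ has type $(0,1)$, and $(\partial_v\theta)^{0,1}=\mu\theta$. Comparing types, and then taking adjoints, we get
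\[
\partial_v\theta^\dagger=\xi^{0,1}-[\theta^\dagger,g],\qquad
\partial_{\bar v}\theta=(\xi^{0,1})^\dagger-[\theta,g^\dagger].
\]
Substitute these in $\kappa=\Psi-2\theta^\dagger=2\theta-\Psi$. Since $\widetilde\kappa(v)=g$ and $\widetilde\kappa(\bar v)=-g^\dagger$, this gives \eqref{eq:first}. As each $\kappa_s$ is closed, $\nabla\xi=0$. Also $D''\xi=-[\theta,\mu\theta]=0$. So $\xi\in\HH$.

Finally, $\partial_{\bar v}\tr\theta^2=2\tr(\theta\otimes(\xi^{0,1})^\dagger)$. If this vanishes, then $\mu\theta$ is pointwise orthogonal to $\xi$. By \eqref{eq:orth}, $\|\xi\|^2_{L^2}=\langle D''g-\mu\theta,\xi\rangle_{L^2}=0$.
\end{proof}

\subsection{Absolute lifting}

We return to Setup~\ref{setup}. Testing harmonic metrics on families of curves is a familiar device; compare \cite{Mo2,T2}.

\begin{lem}\label{lem:curves}
Let $x_0$ be a local section of $f$ at $0$, and let $p\in X_0\setminus\{x_0(0)\}$. After shrinking $S$, there are a ball $P$, a family of punctured curves $\mathcal C\to S\times P$ as in Setup~\ref{setup}, and a holomorphic map $e:\mathcal C\to X$ over $S$, with these properties.
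\begin{enumerate}
\item Each fiber embeds as an algebraic curve in $X_s$ through $x_0(s)$, and its fundamental group surjects onto $\pi_1(X_s)$.
\item The map $\mathcal C\to\mathbb P(T_{X/S})$ given by tangent lines is a submersion at a point above $p$.
\end{enumerate}
\end{lem}

\begin{proof}
If the fibers are curves, take $\mathcal C=X$. Otherwise use complete intersections of hypersurfaces of large degree through $x_0(s)$. By Bertini's theorem one of them passes through $p$ and is smooth and transverse to the boundary. Let $\mathcal C$ consist of the nearby ones. The equations can have arbitrary $1$-jets at $p$, which gives (2). The smooth transverse complete intersections in $\bar X_s$ form a connected, topologically locally trivial family. So (1) follows from the Lefschetz theorem for a general member \cite[Part~II, \S5.1]{GM}.
\end{proof}

If $h$ is normalized, then so is $e^*h$, by (1) and Theorem~\ref{thm:known}. By (2) and Proposition~\ref{prop:analytic}, $h$ is real analytic off the section. A metric normalized along a disjoint section therefore differs from $h$ by real analytic functions of $s$. Hence \emph{normalized metrics are real analytic on $X$ in every dimension}. By (1), restriction to a curve is injective on $H^1(X_s,\End V)$. It is flat and preserves period classes. Thus $\pp$ is real analytic, and it has the same local level sets as the period class of a family of curves.

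\begin{thm}\label{thm:lifting}
Conditions \textup{(1)--(4)} of Theorem~\ref{A} are equivalent. If they hold, every normalized metric is pluriharmonic, and a total harmonic metric exists on $X$ in cases \textup{(a)--(c)}.
\end{thm}

\begin{proof}
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are clear.

\medskip\noindent\textbf{Step 1: (2) implies (3).}
Restrict to a family of curves as in Lemma~\ref{lem:curves}. Its quadratic differentials are holomorphic in $s$ in the trivialization used above. By Proposition~\ref{prop:first}, all $\xi_v$ vanish and the period class is flat. So $\pp$ is flat on an open set, and hence everywhere by analyticity.

\medskip\noindent\textbf{Step 2: (3) implies (4).}
Let $h$ be normalized, and suppose first that the fibers are curves. By \eqref{eq:first} and Lemma~\ref{lem:inj}, all $\xi_v$ vanish. So $\Omega$ has neither a vertical nor a mixed part: it is a combination of $2$-forms from $S$ with coefficients in $\bigoplus\End V_i$. Since $\nabla\Omega=0$, the coefficients are flat on each fiber, hence scalar on each $V_i$. The trace of $\Omega$ on $V_i$ is $\partial\bar\partial\log\det H_i$, whose pullback by $x_0$ is zero. Therefore $\Omega=0$.

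In general, $\mathcal C\to S\times P$ has flat period class, so $e^*\Omega=0$. As $e$ is a submersion at a point above $p$, we get $\Omega=0$ near $p$. Hence $\Omega=0$ everywhere.

\medskip\noindent\textbf{Step 3: global metrics.}
In case (a), $V$ and $V|_{X_0}$ have the same monodromy group. So the decomposition and the normalized metric are global. In case (b), require $\det h$ to be a fixed flat metric. Then $h$ is normalized along every local section.

In case (c), $\pi_1(X_0)$ surjects onto $\pi_1(X)$, so we may assume that $V$ is irreducible on the fibers, of rank $r$. We use fiber integration as in \cite{HShZ}. Take normalized metrics $h_a$ over a cover by balls, and put $\alpha_a=\tr\widetilde\theta_a=-\frac12\partial\log\det H_a$. On a fiber, the period of $\alpha_a$ around a component of $Z$ is real, because its residue is purely imaginary. The real part of this period vanishes by the hypothesis on determinants. So near a smooth point of $Z$, the pluriharmonic function $\log\det H_a$ is single-valued and bounded on each transverse disc in a fiber. By the maximum principle it is locally bounded. Hence $\alpha_a$ extends holomorphically across $Z$.

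Let $\omega$ be a Chern form of a relatively ample line bundle, and let $n$ be the fiber dimension. The $(1,0)$-form $\bar f_*(\alpha_a\wedge\omega^n)/\bar f_*(\omega^n)$ is closed, so it equals $\partial\varphi_a$ with $\varphi_a$ real and pluriharmonic. Replacing $h_a$ by $e^{2\varphi_a/r}h_a$ makes it zero. Now $\alpha_a-\alpha_b$ is pulled back from $S$ and has zero fiber integral, so it vanishes. Thus $h_a/h_b$ is locally constant. Since $H^1(S,\mathbb R)=0$, the metrics glue after rescaling.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Let $S=\C^2\setminus\{0\}$. It is simply connected and carries a nontrivial holomorphic line bundle $M$. Let $X$ be the complement of the zero section of $M$, so that $\pi_1(X)=\mathbb Z$. Let $V$ have rank one and monodromy $2$. Then $\theta_s=c\,dz/z$ with $c\ne0$ constant, and (2) holds. A global total harmonic metric would give a closed holomorphic form restricting to $dz/z$ on the fibers. This is a flat connection on $M$, which does not exist.
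\end{rmk}

\section{Maximal holomorphic loci}

For a family of curves, put $\pp(s,s')=[\kappa(s,s')]$. This is holomorphic, and $\pp(s)=\pp(s,\bar s)$. The next lemma is an analogue of Carleman's similarity principle.

\begin{lem}\label{lem:leading}
For a family of curves over a disc, either $\pp$ is constant, or there are $m\ge1$ and $0\ne a\in\HH$ such that
\[
\pp(t,t')-\pp(0)=[a]\,t^m-[ja]\,t'^m+O\bigl((|t|+|t'|)^{m+1}\bigr).
\]
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:first} at each $t$ with $v=\partial/\partial t$. The form $\xi_t=\frac12(\nabla g_t-\partial_t\kappa_t)$ is real analytic in $t$, with values in $\B^1$ and in $C^{1,\alpha}_{\mathrm{loc}}$. If it vanishes identically, $\pp$ is constant.

Otherwise let $\eta(t,\bar t)$ be its homogeneous term of lowest degree, say $m-1$. The lowest terms of $D'_t\xi_t=D''_t\xi_t=0$ show that $\eta$ has coefficients in $\HH$. Identify $\HH$ with its image in cohomology, by Lemma~\ref{lem:inj}. By \eqref{eq:first}, the lowest term $Q$ of $\pp-\pp(0)$ has degree $m$, takes values in $\HH$, and satisfies
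\[
\partial_tQ=-2\eta,\qquad\partial_{\bar t}Q=2j\eta=-j\,\partial_tQ .
\]
Apply $\partial_t$ to the last equation. Since $j$ is antilinear, $(1+j)\partial_t\partial_{\bar t}Q=0$. But $(1-j)(1+j)=2$, so $Q=at^m+b\bar t^m$. The same equation gives $b=-ja$, and $a\ne0$ because $\eta\neq0$.
\end{proof}

\begin{thm}\label{thm:loci}
Let $S$ be simply connected. The fibers of $\pp$ are closed complex analytic subsets of $S$. A connected analytic subvariety $U$ lies in one of them if and only if $\sD$ is holomorphic over $U_{\mathrm{reg}}$.
\end{thm}

\begin{proof}
The second assertion follows from Theorem~\ref{thm:lifting} over $U_{\mathrm{reg}}$ and the continuity of $\pp$. The first is local, so we may assume that the fibers of $f$ are curves. We claim that
\[
N_1=\{s:\pp(s,\bar s)=\pp(0)\}\quad\text{and}\quad N_2=\{s:\pp(s,0)=\pp(0)\}
\]
have the same germ at $0$. This suffices, because $N_2$ is complex analytic.

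If the germs differ, the curve selection lemma for semianalytic sets gives a real analytic arc $\gamma$, with $\gamma(0)=0$, such that $\gamma(t)$ lies in exactly one of the two sets for small $t>0$. Extend $\gamma$ to a holomorphic disc and apply Lemma~\ref{lem:leading}. In the constant case the disc lies in both sets. In the other case, the two defining functions have leading terms $(1-j)(at^m)$ and $at^m$. Neither vanishes for $t\neq0$, so a small punctured disc meets neither set. Both cases contradict the choice of $\gamma$.
\end{proof}

\begin{rmk}\label{rmk:NL}
If $Z=\emptyset$, then $\pp^{-1}(0)$ is the non-abelian Noether--Lefschetz locus. The grading operator $a$ of a variation of Hodge structure satisfies $Da=0$ and $[\theta,a]=\theta$, so $\kappa=\nabla a$. Conversely, let $\kappa=\nabla(a+b)$ with $a$ self-adjoint and $b$ skew-adjoint. The Laplacian $\nabla^*\nabla$ commutes with adjoints and $\nabla^*\kappa$ is self-adjoint, so $\nabla b=0$. Separating $\nabla a=\kappa$ into self-adjoint and skew-adjoint parts gives $Da=0$ and $[\theta,a]=\theta$. The eigenspaces of $a$ then grade the Higgs bundle.
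\end{rmk}

\section{Absolute lifting for singular fibers and singular bases}

\subsection{Extension across singular fibers}

We keep the hypotheses of Theorem~\ref{Cx}. Let $h$ be the total harmonic metric over $S^\circ$ constructed in Step~3 above. In a flat frame near a point of $X$, put
\[
\varphi=\log(\tr H+\tr H^{-1}).
\]
By \eqref{eq:two} for $V\oplus V^\vee$, this function is plurisubharmonic over $S^\circ$. We bound it with a renormalized energy of the kind used in \cite{JZ}.

\begin{lem}\label{lem:neck}
Let $\gamma:\Delta\to X$ be a holomorphic disc with $f(\gamma(\Delta^*))\subset S^\circ$, and put $\ell=\log(1/|t|)$. Then $\varphi(\gamma(t))=O(\sqrt\ell)$ as $t\to0$.
\end{lem}

\begin{proof}
We may assume that $V$ is irreducible on the fibers. Pull the family back to $\Delta$. It has sections $\gamma$ and $x_0$, with $\det h$ flat along $x_0$; in case (b), take $x_0=\gamma$.

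\medskip\noindent\textbf{Step 1: a degenerating curve.}
The family is defined by polynomials over the field of meromorphic germs at $t=0$. Bertini's theorem over this field gives curves $C_t$ through both sections, with the surjectivity on fundamental groups of Lemma~\ref{lem:curves} for small $t\ne0$. After a base change $t\mapsto t^m$, we apply stable reduction, marking the punctures, the two sections, and further points if necessary.

Then $C_t$ is the union of a compact part $\Sigma$ containing the sections, of ends, and of necks $\{zw=t^d\}$. The necks are flat cylinders of length $O(\ell)$. For $0\le\arg t\le2\pi$, we may take $\Sigma$, the points given by the sections, and the gluing maps to be fixed; the twists are bounded and can be absorbed in collars. The conformal metrics on $\Sigma$ then range over a relatively compact set of smooth metrics, and $V$ becomes a fixed local system.

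\medskip\noindent\textbf{Step 2: an energy bound.}
On each neck or end, choose a frame in which $\nabla=d+(\Lambda+N)dx$, with $\Lambda+N$ constant and in Jordan form, and $\Lambda$ diagonal. Every metric $k$ satisfies
\begin{equation}\label{eq:lower}
\int_0^{2\pi}|\Psi_k(\partial_x)|^2dx\ge2\pi|\re\Lambda|^2 .
\end{equation}
Indeed, in an orthonormal frame adapted to a flat full flag, the diagonal entries of $\Psi_k(\partial_x)$ have the entries of $\re\Lambda$ as their averages. Define
\[
\mathcal E(k)=\int_\Sigma|\Psi_k|^2+\sum_{\text{necks, ends}}\int\Bigl(\int_0^{2\pi}|\Psi_k|^2dx-2\pi|\re\Lambda|^2\Bigr)dy .
\]
By \eqref{eq:lower}, each integrand in $y$ is at least $\int|\Psi_k(\partial_y)|^2dx$.

On each cylinder let $w$ be $1$ plus the distance to its boundary. Take the metric $\operatorname{diag}(w^{c_a})$, where the exponents drop by $2$ along each Jordan chain. Then $|N|=O(1/w)$ and $|\Psi|^2=|\re\Lambda|^2+O(w^{-2})$. Extend by a fixed metric on $\Sigma$. This gives locally Lipschitz metrics $k_t$ with $\mathcal E(k_t)\le C$, uniformly in $t$.

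We claim that $\mathcal E(h_t)\le\mathcal E(k_t)$. Fix $t$. Let $k^R$ equal $k_t$ up to height $R$ on the ends and $h_t$ above height $2R$. In between, interpolate along geodesics in the space of metrics, with parameter $\chi=(y-R)/R$. By \eqref{eq:ends}, the two metrics are at distance $O(\log R)$ there. The space of metrics has nonpositive curvature, so
\[
|\Psi_{k^R}(\partial_x)|^2\le(1-\chi)|\Psi_{k_t}(\partial_x)|^2+\chi|\Psi_{h_t}(\partial_x)|^2,\qquad
|\Psi_{k^R}(\partial_y)|=O(R^{-1}\log R).
\]
By convexity of the energy, $h_t$ minimizes it among compactly supported modifications. With subscripts denoting ranges of height, we obtain
\[
\mathcal E_{\le2R}(h_t)\le\mathcal E_{\le2R}(k^R)\le\mathcal E(k_t)+\mathcal E_{[R,2R]}(h_t)+O(R^{-1}\log^2R).
\]
Cancel $\mathcal E_{[R,2R]}(h_t)$ and let $R\to\infty$. This proves the claim.

\medskip\noindent\textbf{Step 3: parallel transport.}
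The energy of $h_t$ on the unit neighborhood of $\Sigma$ is now uniformly bounded. The Bochner inequality $\Delta|\Psi|^2\ge-C|\Psi|^2$ and the mean value inequality give $|\Psi|\le C$ on $\Sigma$. By the Cauchy--Schwarz inequality, each neck is crossed by a segment $x=\mathrm{const}$ on which $\int|\Psi(\partial_y)|dy\le C\sqrt\ell$. So parallel transport along any fixed homotopy class of paths between the sections has $h_t$-norm at most $e^{C\sqrt\ell}$.

By Burnside's theorem, finitely many monodromy matrices span the endomorphisms of the fiber at $x_0(t)$. Hence the ratio of the extreme eigenvalues of $H(x_0(t))$ is at most $e^{C\sqrt\ell}$. Its determinant is constant, so $H(x_0(t))^{\pm1}$ satisfy a bound of the same form. Transport to $\gamma(t)$ completes the proof.
\end{proof}

\begin{thm}\label{thm:fibers}
The metric $h$ extends to a pluriharmonic metric on $X$.
\end{thm}

\begin{proof}
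Let $p$ lie in the analytic set $T=f^{-1}(S\setminus S^\circ)$. Choose a closed coordinate polydisc $(t,w)$ around $p$ such that $T$ misses $\{|t|=1\}$. Each disc $w=\mathrm{const}$ meets $T$ in a finite set. By Lemma~\ref{lem:neck}, $\varphi$ grows more slowly than any positive multiple of the logarithm at these points, so it extends subharmonically to the disc. It is therefore bounded by its maximum on $\{|t|=1\}$. Thus $H^{\pm1}$ are bounded near $p$.

By \eqref{eq:two}, $\tr H$ is a bounded plurisubharmonic function with $\Delta\tr H\ge c|dH|^2$ off $T$. Hence $dH\in L^2_{\mathrm{loc}}$. As $T$ has zero capacity, $H$ is a bounded weakly harmonic map to a Hadamard manifold. It is smooth by \cite{HKW}, and $\Omega=0$ by continuity.
\end{proof}

\subsection{Lifting over a complex space}

Now let $Z=\emptyset$ in Setup~\ref{setup}, let $S$ be a small ball, and let $h$ be normalized. A superscript $c$ denotes the conjugate complex space. Since $h$ is real analytic, its tensors and the identities \eqref{eq:Omega} extend holomorphically to a neighborhood of the diagonal in $X\times X^c$. Forms of type $(1,0)$ and $(0,1)$ become forms along the first and second factor.

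Relative to $S\times S^c$ we have $\Omega=0$. The sections killed by the relative $\bar\partial$ therefore form a holomorphic family of Higgs bundles $(E_{s,s'},\theta_{s,s'})$ on $X_s$, equal to $\sD(s)$ for $s'=\bar s$. Holomorphicity of $\sD$ on a complex subspace $U\ni0$ means that the dependence on $s'$ can be removed over $U$ by a gauge transformation. Then $\sD|_U$ is represented by $(E_{s,0},\theta_{s,0})$. We use only the consequence obtained by putting $s=0$:
\begin{equation}\label{eq:star}
\text{the family $(E_{0,s'},\theta_{0,s'})$ on $X_0$ is trivial over the germ $(U^c,0)$.}
\end{equation}
This includes the finite order hypothesis of \cite{HShZ}.

\begin{lem}
If $U$ is reduced and $\sD$ is holomorphic over $U_{\mathrm{reg}}$, then \eqref{eq:star} holds, and $(E_{s,0},\theta_{s,0})\cong\sD(s)$ for $s\in U$ near $0$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:lifting} we may treat each summand separately, so assume that the Higgs bundles are stable. Let $U_i$ be a local branch of $U$. The classifying map of $(E_{s,s'},\theta_{s,s'})$ to the moduli space of \cite{S2} has zero derivative in $s'$ along the diagonal of $U_{i,\mathrm{reg}}\times U_{i,\mathrm{reg}}^c$. By the identity theorem it is independent of $s'$ on $U_i\times U_i^c$. This gives the second assertion, and shows that all members of the family in \eqref{eq:star} are isomorphic. The space of morphisms from $(E_0,\theta_0)$ to a member is thus always a line. As $U$ is reduced, cohomology and base change extends the identity to an isomorphism of families.
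\end{proof}

\begin{thm}\label{thm:bases}
Assume \eqref{eq:star}. After shrinking $U$, the relative Higgs field of $(E_{s,0},\theta_{s,0})_{s\in U}$ lifts to $\widetilde\theta\in H^0(X_U,\End E\otimes\Omega^1_{X_U})$ with $\widetilde\theta\wedge\widetilde\theta=0$.
\end{thm}

\begin{proof}
Let $Y$ be the germ of $X_U\times X_0^c$ along the diagonal of $X_0$. It is smooth over $U$. Let $F^p\subset\Omega_Y^\bullet$ be the ideal generated by $\Omega_U^p$. The form $\Omega$ lies in $F^1$, and we shall prove that it vanishes on $Y$. We write $\widetilde D',\widetilde D''$ for the absolute operators and $D',D''$ for those relative to $U$.

The operator $D'$ defines a family of Higgs bundles on $X_0^c$ parametrized by $U$. Through $h$ it is the conjugate dual of the family in \eqref{eq:star}, so it is trivial. A trivialization extends $D'$ to an absolute operator of square zero. This operator has the form $\widetilde D'+u$, with $u$ a section of $\End V\otimes\Omega^1_U$ on $Y$. By \eqref{eq:Omega},
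\[
\Omega\equiv2D'u\pmod{F^2}.
\]
The operators and $\Omega$ are block diagonal. Passing to the diagonal blocks of $u$ in this congruence, we may assume that $V$ is irreducible. Again by \eqref{eq:Omega}, $\widetilde D'\Omega=\widetilde D''\Omega=0$. In particular $D''D'u=0$.

We use the following fact. If $M$ is an $\mathcal O_{U,0}$-module of finite length, and a section $w$ of $\End V\otimes M$ on $Y$ satisfies $D''D'w=0$, then $w\in\mathrm{id}\otimes M$. For $M=\C$, restrict to the diagonal. The K\"ahler identities on the compact manifold $X_0$ show that $w$ is flat, hence scalar. In general choose an exact sequence $0\to M'\to M\to\C\to0$. It remains exact on $Y$ by flatness. After subtracting a scalar, $w$ has values in $M'$, and induction applies.

Taking $M=\Omega^1_U/\mathfrak m^k\Omega_U^1$ for all $k$, we get $D'u=0$ by Krull's intersection theorem. So $\Omega$ is a section of $\End V\otimes\Omega^2_U$. It is killed by $D'$, so it is scalar modulo every $\mathfrak m^k$. It has type $(2,0)$, so it equals $2\widetilde\theta\wedge\widetilde\theta$ and has trace zero. Hence $\Omega=0$.

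By types, $\bar\partial\widetilde\theta=0$ and $\widetilde\theta\wedge\widetilde\theta=0$ on $Y$. The first equation says that $\widetilde\theta$ descends to a neighborhood of $X_0$ in $X_U$. Since $f$ is proper, this neighborhood is all of $X_U$ after shrinking $U$.
\end{proof}

\section{Spectral flatness and nilpotent rigidity}

We return to Setup~\ref{setup}. When $\sD$ is holomorphic, let $X'\subset X$ be the dense analytic Zariski open set where the relative Higgs field has the largest number of distinct joint eigenvalues. These form a finite \'etale cover $\Sigma'\subset T^*(X'/S)$ of $X'$. Let $\alpha$ be its tautological relative one-form.

\begin{thm}\label{thm:spectral}
\begin{enumerate}
\item If $\sD$ is holomorphic, then $\alpha$ lifts to a closed holomorphic one-form on $\Sigma'$. In particular its periods are constant along continuous families of cycles in the fibers.
\item Let $\theta_0$ be nilpotent, and let $U$ be a connected analytic subvariety through $0$. Then $\sD$ is holomorphic over $U_{\mathrm{reg}}$ if and only if $\theta_s$ is nilpotent for all $s\in U$.
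\end{enumerate}
\end{thm}

\begin{proof}
(1) We use the trace on a generalized eigenspace, as in \cite[\S3]{HShZ}. Work first locally on $S$, with a total harmonic metric. On $\Sigma'$, let $\Pi$ be the holomorphic projector onto the generalized eigenspace of $\alpha$, and let $m$ be its rank. It commutes with $\widetilde\theta$, because $\widetilde\theta\wedge\widetilde\theta=0$. The form $\widetilde\alpha=m^{-1}\tr(\Pi\widetilde\theta)$ lifts $\alpha$. Since $D\widetilde\theta=0$ and $D\Pi$ is off-diagonal, $d\widetilde\alpha=0$. The lift in (1) is meant in this sense, locally on $S$, and it is global whenever the metric is. The assertion on periods follows from Stokes' theorem.

(2) If all $\theta_s$ are nilpotent, then $\tr\theta_s^2=0$, and Theorem~\ref{thm:lifting} gives holomorphicity. For the other direction, resolve the components of $U$. We may thus assume that $U=S$ and that $\sD$ is holomorphic. Nilpotency is a closed condition, so it suffices to prove that it is open.

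Suppose first that the fibers are curves, and take a normalized metric near $0$. By Proposition~\ref{prop:analytic}, $\widetilde\theta$ is uniformly bounded on the ends, and $\theta_s-\theta_0$ tends to zero there. So the non-leading coefficients of the characteristic polynomial of $\theta_s(z\partial_z)$ are holomorphic in $(z,s)$ and vanish on $z=0$. Its eigenvalues are therefore $O(e^{-y/r})$, uniformly in $s$, where $r=\operatorname{rank}V$.

Let $\beta$ be the sum of the forms $im\,\widetilde\alpha\wedge\overline{\widetilde\alpha}$ over the sheets of $\Sigma'$. It is closed on $X'$ and locally bounded on $X$. As $X\setminus X'$ has real codimension at least two, $\beta$ is a closed current on $X$. Let $\chi_R$ be a fixed cut-off function of $y-R$, equal to $1$ for $y\le R$ and to $0$ for $y\ge R+1$. Then
\[
d\,f_*(\chi_R\beta)=f_*(d\chi_R\wedge\beta)=O(e^{-R/r}).
\]
As $R\to\infty$, the distributions $f_*(\chi_R\beta)$ converge to the continuous function
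\[
I(s)=\int_{X_s}\sum_{a=1}^r i\,\lambda_a\wedge\bar\lambda_a,
\]
where the $\lambda_a$ are the eigenvalues of $\theta_s$ with multiplicity. So $I$ is constant near $0$. Since $I(0)=0$, all eigenvalues vanish nearby. This proves (2) for curves.

In general, apply this to $\mathcal C\to S\times P$ from Lemma~\ref{lem:curves}. For $s$ near $0$, it shows that $\theta_s(w)$ is nilpotent for $w$ in a nonempty open subset of $T_{X_s}$. By the identity theorem this holds for all $w$. These endomorphisms commute at each point, so $\theta_s$ is nilpotent.
\end{proof}

\appendix
\section{The linearized equation on a punctured curve}

Let $C$ be a punctured curve carrying a flat bundle with a canonical metric. We use the spaces $\B^p$ of Section~2.2. For compact $C$ the next statement is standard elliptic theory, so we assume in the proof that there is an end.

\begin{prop}\label{prop:linear}
\begin{enumerate}
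\item The space $\B^0$ embeds in $C^{2,\alpha}_{\mathrm{loc}}$, and $\nabla,\nabla^-:\B^0\to\B^1$ are bounded. Up to an equivalent norm, $\B^0$ is a Banach algebra.
\item If $V$ is irreducible and $p\in C$, then $L$ is an isomorphism
\[
\{u\in\B^0:\tr u(p)=0\}\longrightarrow\Bigl\{b\in\B^2:\int_C\tr b=0\Bigr\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Schauder estimates give the embedding and completeness. Let $\|u\|_{\B^0}\le1$. On an end, put
\[
m(y)=\tfrac12\int|u|^2dx,\qquad e(y)=\int\bigl(|Du|^2+|[\Psi,u]|^2\bigr)dx .
\]
By \eqref{eq:bochner}, $m''=e+\rho$, where $\int(1+y)|\rho|\,dy\le C$. The function
\[
m_1(y)=m(y)-\int_y^\infty(\tau-y)\rho(\tau)\,d\tau
\]
is bounded by a uniform constant and satisfies $m_1''=e\ge0$. It is therefore nonincreasing, and
\[
\int_0^Rye(y)\,dy=Rm_1'(R)-m_1(R)+m_1(0)\le C .
\]
The form $a=\nabla u$ solves the elliptic system $\nabla a=0$, $\nabla^-{*}a=Lu$. Interior estimates bound $\|a\|_{C^\alpha(K_n)}$ by the $L^2$ norm of $a$ and the $C^\alpha$ norm of $Lu$ on $K_n$ and its neighbors, uniformly in $n$. Squaring and summing with weights gives $\|\nabla u\|_{\B^1}\le C$. The same argument applies to $\nabla^-u$. Multiplication is bounded because
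\[
L(uw)=(Lu)w+uLw+\nabla u\wedge{*}\nabla^-w-{*}\nabla^-u\wedge\nabla w .
\]

(2) For $u\in\B^0$, Stokes' theorem and (1) give $\int\tr Lu=0$. If $Lu=0$, then $|u|^2$ is bounded and subharmonic, hence constant. By \eqref{eq:bochner}, $u$ is flat and so is scalar. This proves injectivity.

For surjectivity, note that the Green function of the compactification of $C$, and the Dirichlet Green function of the disc $|z|<1$, both satisfy
\[
|G(q,q')|\le C\bigl(1+y(q')+\log^+(1/\operatorname{dist}(q,q'))\bigr).
\]
So the Green potential of $|b|$ is at most $C\|b\|_{\B^2}$. This solves the equation for scalar $b$ of integral zero.

For trace-free $b$, solve $Lu_R=b$ on $\{y\le R\}$ with zero boundary values. The solution is trace-free. Kato's inequality $\Delta|u_R|\ge-|b|$ and the maximum principle on the ends give
\[
\sup|u_R|\le M_R+C\|b\|_{\B^2},\qquad M_R=\sup_{K_0}|u_R| .
\]
If $M_R$ were unbounded, a subsequence of $u_R/M_R$ would converge to a nonzero bounded trace-free solution of $Lu=0$, which is impossible. So a subsequence of $u_R$ converges to a bounded solution of $Lu=b$.
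\end{proof}

\end{document}
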